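\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Every non-trivial knot has segment number three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}

\begin{document}

\begin{abstract}
We prove that every knot has a diagram made of three simple arcs $A,B,C$ such that, at every crossing, $A$ passes over $B$, $B$ passes over $C$, or $C$ passes over $A$. Hence every non-trivial knot has segment number three, as conjectured by Ozawa. The result extends to links, with three arcs on each component, and to diagrams on any surface. The proof is constructive and uses only Reidemeister moves II and III. For knots we also give a doubly exponential bound on the number of crossings needed.
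\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-segment presentation} of a knot $K\subset S^3$ is a diagram of $K$ cut at $n$ non-crossing points into arcs $e_1,\dots,e_n$ such that
\begin{enumerate}
\item no $e_i$ crosses itself, and
\item for $i\neq j$, one of $e_i,e_j$ passes over the other at all their common crossings.
\end{enumerate}
The \emph{segment number} $s(K)$, introduced by Ozawa \cite{Oz1}, is the least such $n$.

\subsection*{Previous results}
A knot $K$ is non-trivial if and only if $s(K)\ge3$ \cite[Proposition~3.1]{Oz1}. The known general upper bound is $s(K)\le 2b(K)$, where $b(K)$ is the bridge number \cite[Section~4.1]{Oz1}. In \cite{Oz2}, Ozawa proved $s(K)=3$ for
\begin{itemize}
\item all non-trivial two-bridge knots;
\item infinitely many knots of each bridge number $n\geq 2$;
\item the weaving knots $W(3,q)$, the square knot and the granny knot;
\item $210$ of the $249$ prime knots with at most ten crossings, using a computer.
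\end{itemize}
He conjectured that $s(K)=3$ for every non-trivial knot \cite[Conjecture~1.6]{Oz2}. The cases of three-bridge knots, torus knots and connected sums were left open \cite[Question~10.1]{Oz2}. To our knowledge, it was not known whether $s$ is bounded.

\subsection*{New results}
We prove the conjecture.

\begin{theorem}\label{thm:main}
Every non-trivial knot $K$ has $s(K)=3$.
\end{theorem}

In particular, the knot with $s(K)=4$ asked for in \cite[Problem~4.3]{Oz1} does not exist. Theorem~\ref{thm:main} follows from a more general statement.

\begin{theorem}\label{thm:general}
Let $D$ be a diagram of an oriented link with $\mu$ components on a surface $F$. By Reidemeister moves II and III in $F$, one can change $D$ into a diagram with the following property. For $1\le i\le\mu$, the $i$th component is cut into three consecutive arcs $A_i,B_i,C_i$, and at every crossing
\[
\text{some $A_i$ is over some $B_j$,}\quad
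\text{some $B_i$ is over some $C_j$,}\quad\text{or}\quad
\text{some $C_i$ is over some $A_j$.}
\]
\end{theorem}

Thus the arcs $A_1,\dots,A_\mu$ are simple and pairwise disjoint, and so are the $B_i$ and the $C_i$. Since move I is not used, the blackboard framing is preserved. Since $F$ is arbitrary, the theorem also applies to virtual links, with no condition on the virtual crossings.

Following \cite{Oz2}, let $c_3(K)$ be the least number of crossings in a $3$-segment presentation of $K$.

\begin{theorem}\label{thm:size}
Suppose that a knot $K$ has a diagram with $c\ge2$ crossings whose under-passages form $r$ maximal consecutive runs along the knot. Then
\[
c_3(K)\le c^{\,2^{r(r+4)}} .
\]
In particular, $c_3(K)\le c^{\,2^{c(c+4)}}$ for every non-trivial knot $K$ of crossing number $c$.
\end{theorem}

We do not settle whether $c_3$ is bounded by a polynomial in the crossing number \cite[Question~10.2]{Oz2}. Section~\ref{sec:cor} gives two further consequences. A link with $\mu$ components has segment number at most $3\mu$, and this is sharp. Also, a prescribed over/under rule on $n$ segments represents all knots exactly when the rule contains a cycle.

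\subsection*{Method and credit}
Every knot has a diagram made of two simple arcs, if no condition is placed on their mutual crossings. This goes back to Hotz \cite{Ho}; see also \cite{Oz1} and \cite[Theorem~1.2]{AST}, and \cite{EHLN,BM,BCMS} for links, spatial graphs and virtual knots. A standard proof pulls crossings along a simple arc and off its end; see \cite{EHLN,Be}. That move is our only tool, and Lemma~\ref{lem:two} below is the known two-arc theorem, reproved in the form we need.

The new part is Lemmas~\ref{lem:clear} and~\ref{lem:key}. In a two-arc diagram, the only obstacles are the crossings at which $B$ passes over $A$. We show that five pulling operations, carried out in a suitable order, remove the first such crossing along $A$. They create many new crossings, but at the end every new crossing obeys the cyclic rule.

\section{Pushing crossings along an arc}

We regard a diagram as a generic immersion of a closed oriented $1$-manifold $M$ into the interior of $F$, with over/under information. Each crossing has two preimages in $M$, its \emph{over-passage} and its \emph{under-passage}. An \emph{arc} is a closed interval in $M$ whose endpoints are not passages.

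If $X$ and $Y$ are unions of arcs, a crossing has \emph{type $X/Y$} if its over-passage lies in $X$ and its under-passage lies in $Y$. An arc $X$ is \emph{simple} if there is no crossing of type $X/X$. Our moves change the immersion but not $M$. So a named arc keeps its name when part of it is drawn out into a long finger.

Let $\gamma$ be a simple arc. At each crossing on $\gamma$, a very short arc around the other passage is called a \emph{transversal} of $\gamma$. It is \emph{upper} if it passes over $\gamma$, and \emph{lower} otherwise. We always take transversals so short that they contain no endpoint of a named arc.

\begin{lemma}\label{lem:push}
Let $\gamma$ be a simple arc and $q$ one of its endpoints. Let $\delta$ be a short arc which continues $\gamma$ beyond $q$ and contains no passage. Let $S$ be a set of transversals of $\gamma$. By Reidemeister moves II and III which move only the members of $S$, one can change the diagram as follows.
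\begin{enumerate}
\item[(a)] For each $t\in S$, the crossing of $t$ with $\gamma$ is replaced by one crossing with $\delta$. There $t$ passes over $\delta$ if it was upper, and under $\delta$ if it was lower.
\item[(b)] For each $t\in S$ and each transversal $t'\notin S$ lying between $t$ and $q$, two crossings of $t$ with $t'$ are created, with the same strand on top at both. If one of $t,t'$ is upper and the other is lower, the upper one is on top. Otherwise we may choose which is on top, independently for each pair $(t,t')$.
\item[(c)] No other crossing is created, removed or changed. In particular, no crossing is created between two members of $S$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0) node[left]{$\gamma$} -- (6,0);
\draw[thick,dashed] (6,0) -- (7.8,0) node[right]{$\delta$};
\fill (6,0) circle (1.7pt);
\node at (6,-0.2) {\scriptsize $q$};
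\draw[gray,thick] (2,-1.2) -- (2,1.2);
\draw[gray,thick] (4.6,-1.2) -- (4.6,1.2);
\draw[blue,thick,rounded corners=3pt]
 (3.3,-1.2) -- (3.3,-0.75) -- (7.2,-0.75) -- (7.2,0.75) -- (3.3,0.75) -- (3.3,1.2);
\draw[blue,thick,rounded corners=3pt]
 (0.8,-1.2) -- (0.8,-0.4) -- (6.6,-0.4) -- (6.6,0.4) -- (0.8,0.4) -- (0.8,1.2);
\node[above] at (3.3,1.2) {$t_1$};
\node[above] at (0.8,1.2) {$t_2$};
\end{tikzpicture}
\caption{The projection after pushing $S=\{t_1,t_2\}$ along $\gamma$ onto $\delta$.}
\label{fig:push}
\end{figure}

\begin{proof}
The arc $\gamma\cup\delta$ is embedded in $F$. Choose a thin rectangle around it in which the diagram consists of the horizontal segments $\gamma=[-1,0]\times\{0\}$ and $\delta=[0,1]\times\{0\}$, together with the transversals, each of the form $\{x\}\times[-1,1]$. Let the members $t_1,\dots,t_k$ of $S$ lie at $0>x_1>\dots>x_k$, and choose $1>\varepsilon_1>\dots>\varepsilon_k>0$.

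For $i=1,\dots,k$ in turn, we replace the part $\{x_i\}\times[-\varepsilon_i,\varepsilon_i]$ of $t_i$ by the other three sides of $[x_i,\varepsilon_i]\times[-\varepsilon_i,\varepsilon_i]$. We do this by moving the tip of the finger from left to right. The fingers are nested, so they do not meet one another (Figure~\ref{fig:push}).

Suppose the tip of $t_i$ reaches a transversal $t'\notin S$. Make a move II between $t_i$ and $t'$ on one side of $\gamma$, with the prescribed strand on top. The strands $t_i,t',\gamma$ now bound a small triangle. Under the rule in (b), their over/under relations form a linear order: $\gamma$ is lowest if both transversals are upper, highest if both are lower, and in the middle otherwise. So a move III across the triangle is allowed. It carries one of the two new crossings to the other side of $\gamma$, and the tip has passed $t'$. Statements (a)--(c) follow.
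\end{proof}

We call this operation a \emph{push of $S$ along $\gamma$ onto $\delta$}. It is \emph{forwards} if $q$ is the terminal point of $\gamma$, and \emph{backwards} if $q$ is the initial point. A suitable $\delta$ always exists, so we usually name only a larger arc containing it. Two ways of making the choices in (b) will be used repeatedly.
\begin{itemize}
\item In a \emph{level push}, each finger passes over the lower transversals it meets and under the upper ones, just as $\gamma$ does. This is allowed for every $S$.
\item In a \emph{deep push}, each finger passes under every transversal it meets. This is allowed when all members of $S$ are lower.
\end{itemize}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

A \emph{coloured diagram} is a diagram whose $i$th component is cut into three arcs $A_i,B_i,C_i$, in this cyclic order along the orientation. Put
\[
A=\bigcup_i A_i,\qquad B=\bigcup_i B_i,\qquad C=\bigcup_i C_i .
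\]
A reader interested only in knots may ignore the indices.

A crossing is \emph{good} if it has type $A/B$, $B/C$ or $C/A$. It is \emph{bad} if it has type $B/A$. A coloured diagram is \emph{admissible} if every crossing is good or bad. In an admissible diagram all the arcs $A_i,B_i,C_i$ are simple. Our goal is an admissible diagram with no bad crossing.

\begin{lemma}\label{lem:two}
Every diagram can be coloured and then made admissible by pushes.
\end{lemma}

\begin{proof}
Choose each $B_i\cup C_i$ to be a short arc containing no passage. We maintain the property that every crossing has type $A/A$, $A/B$ or $B/A$, and we reduce the number of crossings of type $A/A$.

Suppose some $A_i$ contains a passage of a crossing of type $A/A$. Let $\gamma$ be the terminal subarc of $A_i$ which begins just before the last such passage. Then $\gamma$ is simple. Exactly one of its transversals lies in $A$, and the others lie in $B$. Make a level push of that one transversal forwards along $\gamma$ onto $B_i$. One crossing of type $A/A$ disappears, and all new crossings are between $A$ and $B$. After finitely many such pushes, every crossing has type $A/B$ or $B/A$.
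\end{proof}

The next lemma says that $A$ may be allowed to pass over the very end of $C_1$. Such crossings can be repaired without moving $A$ or $B$, however these two cross each other.

\begin{lemma}\label{lem:clear}
In a coloured diagram, let $V$ be a proper terminal subarc of $C_1$, and let $R$ be the closure of $C\setminus V$. Suppose that every crossing has one of the types
\[
A/B,\quad B/A,\quad B/R,\quad R/A,\quad A/V .
\]
Then $2\mu$ pushes, which move only $V$, make the diagram admissible. The crossings between $A$ and $B$ are unchanged.
\end{lemma}

\begin{proof}
Each $A_i$ is simple. Its transversals in $V$ are lower, and its other transversals lie in $B$ or $R$. For $i=1,\dots,\mu$ in turn, make a deep push of all the transversals in $V$ forwards along $A_i$ onto $B_i$. The new crossings have type $B/V$ or $R/V$. None of them involves $A$, so a push along $A_i$ does not affect the transversals of any other $A_j$. After these pushes no crossing of type $A/V$ remains, and every crossing has one of the types
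\[
A/B,\quad B/A,\quad B/R,\quad R/A,\quad B/V,\quad R/V .
\]

Put $R_i=R\cap C_i$. This is a simple arc which begins at the terminal point of $B_i$. Its lower transversals lie in $A$ or $V$, and its upper transversals lie in $B$. For $i=1,\dots,\mu$ in turn, make a level push of all the transversals in $V$ backwards along $R_i$ onto $B_i$. The fingers pass over $A$ and under $B$, and their tips pass under $B_i$. So the new crossings have type $V/A$ or $B/V$, and both types are good. None of them involves $R$. After these pushes no crossing of type $R/V$ remains, and the diagram is admissible.
\end{proof}

\begin{lemma}\label{lem:key}
An admissible diagram with $w\ge1$ bad crossings can be changed by pushes into an admissible diagram with $w-1$ bad crossings.
\end{lemma}

\begin{proof}
Number the components so that $A_1$ contains the under-passage of a bad crossing. Let $x$ be the \emph{first} bad crossing met along $A_1$. Cut $A_1$ into three consecutive arcs $P,U,Q_1$, where $U$ contains the under-passage of $x$ and no other passage. Put
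\[
Q=Q_1\cup A_2\cup\dots\cup A_\mu .
\]
By the choice of $x$, the other $w-1$ bad crossings have type $B/Q$. They will not be altered. At each stage, call a crossing \emph{exceptional} if it is neither good nor one of these $w-1$ crossings. Initially $x$ is the only exceptional crossing.

\smallskip
\emph{Step 1.} Let $B_j$ contain the over-passage of $x$. It is simple. It has exactly one transversal in $U$, which is lower, and its other transversals lie in $P$, $Q$ or $C$. Make a deep push of the transversal in $U$ forwards along $B_j$ onto $C_j$.

The crossing $x$ disappears. The new crossings have type $C/U$, which is good, or type $P/U$ or $Q/U$. So every exceptional crossing now has type $P/U$ or $Q/U$.

\smallskip
\emph{Step 2.} The arc $P$ is simple. Its lower transversals lie in $U$ or $B$. Its upper transversals all lie in $C$, because no bad crossing lies on $P$. Make a level push of all the transversals in $U$ backwards along $P$ onto $C_1$.

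The crossings of type $P/U$ disappear. The fingers pass over $B$ and under $C$, and their tips pass under $C_1$. So the new crossings have type $U/B$ or $C/U$, and both types are good. Every exceptional crossing now has type $Q/U$.

\smallskip
\emph{Step 3.} It follows that the arc $P\cup U$ is simple. Its lower transversals lie in $B$, and its upper transversals lie in $Q$ or $C$. Choose a short terminal subarc $V$ of $C_1$ which contains no passage of the present diagram, and let $R$ be the closure of $C\setminus V$. Make a level push of all the transversals in $Q$ backwards along $P\cup U$ onto $V$.

The crossings of type $Q/U$ disappear. The fingers pass over $B$ and under $R$, and their tips pass over $V$. So the new crossings have type $Q/B$ or $R/Q$, which are good, or type $Q/V$.

\smallskip
Now every exceptional crossing has type $Q/V$, and $V$ takes part in no other crossing. Thus the hypothesis of Lemma~\ref{lem:clear} holds. The only crossings of type $B/A$ are the $w-1$ that we left alone. Lemma~\ref{lem:clear} gives an admissible diagram with exactly these bad crossings.
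\end{proof}

For a knot, the five pushes which remove one bad crossing are summarised below. The last two rows are Lemma~\ref{lem:clear}.

\begin{center}
\begin{tabular}{cllll}
\toprule
arc moved & along & kind & good crossings created & exceptional crossings left\\
\midrule
$U$ & $B$, forwards & deep & $C/U$ & $P/U,\ Q/U$\\
$U$ & $P$, backwards & level & $U/B,\ C/U$ & $Q/U$\\
$Q$ & $P\cup U$, backwards & level & $Q/B,\ R/Q$ & $Q/V$\\
$V$ & $A$, forwards & deep & $B/V$ & $R/V$\\
$V$ & $R$, backwards & level & $V/A,\ B/V$ & none\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Make the diagram admissible by Lemma~\ref{lem:two}. Apply Lemma~\ref{lem:key} until no bad crossing remains. Then every crossing is good. By Lemma~\ref{lem:push}, only moves II and III have been used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:general} with $F=S^2$ and $\mu=1$ gives a $3$-segment presentation of $K$, so $s(K)\le3$. A non-trivial knot has $s(K)\ge3$ by \cite[Proposition~3.1]{Oz1}.
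\end{proof}

\section{The number of crossings}

Lemma~\ref{lem:two} may create exponentially many bad crossings. To prove Theorem~\ref{thm:size} we rearrange the construction so that each round deals with a whole run of under-passages. In this section $\mu=1$.

Call a subarc of $A$ \emph{high} if it passes over at all its crossings with $A\cup B$, and \emph{low} if it passes under at all of them. Crossings with $C$ are ignored in this definition. High arcs and low arcs are simple.

Say that a coloured diagram has \emph{property $H_r$} if
\begin{itemize}
\item $B$ is simple, and every crossing involving $C$ is good;
\item $A$ is a concatenation $O_1U_1O_2\cdots U_rO_{r+1}$ of high arcs $O_k$ and low arcs $U_k$.
\end{itemize}
The arc $A$ need not be simple, and some of its pieces may contain no passage. In a diagram with property $H_0$, the whole of $A$ is high, so every crossing is good.

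\begin{lemma}\label{lem:round}
For $r\ge1$, at most $2r+3$ pushes change a diagram with property $H_r$ into one with property $H_{r-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Make a deep push of all the lower transversals of $B$ which lie in $A$, forwards along $B$ onto $C$. These transversals lie in the arcs $U_k$. The new crossings have type $C/U_k$ or $O_l/U_k$. So $H_r$ still holds, and now there is no crossing of type $B/A$.

\smallskip
\emph{Step 2.} The upper transversals of $O_1$ lie in $C$. Its lower transversals lie in $B$ or in the arcs $U_k$. Make a level push of all those in $U_1$ backwards along $O_1$ onto $C$. The new crossings have type $C/U_1$, $U_1/B$, or $U_1/U_k$ with $k\ge2$. All the $O_l$ remain high, and the $U_k$ with $k\ge2$ remain low. The arc $O_1U_1$ is now simple.

\smallskip
\emph{Step 3.} The upper transversals of $O_1U_1$ lie in $C$ or in the $O_l$ with $l\ge2$. Its lower transversals lie in $B$ or in the $U_k$ with $k\ge2$. Choose a short terminal subarc $V$ of $C$ containing no passage, and let $R$ be the closure of $C\setminus V$. Make a level push of all the upper transversals which lie in $A$, backwards along $O_1U_1$ onto $V$. The new crossings have type $O_l/U_k$, $O_l/B$, $R/O_l$ or $O_l/V$, with $k,l\ge2$.

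The arc $O_1U_1O_2$ is now high. Hence $A=a_1\cdots a_{2r-1}$, where $a_k$ is high for odd $k$ and low for even $k$. Moreover,
\begin{equation}\label{eq:C}
\text{$B$ is simple, and every crossing involving $C$ has type $B/R$, $R/A$ or $A/V$.}
\end{equation}

\smallskip
\emph{Step 4.} We make $A$ simple by $2r-2$ pushes which preserve \eqref{eq:C} and keep each $a_k$ high or low as before. The last piece $a_{2r-1}$ is simple. Suppose that $k\ge1$ and that $\gamma=a_{k+1}\cdots a_{2r-1}$ is simple. Among its transversals in $A$, the upper ones lie in odd-numbered pieces and the lower ones in even-numbered pieces. Push forwards along $\gamma$ onto $B$, as follows.
\begin{itemize}
\item If $k$ is odd, push all the upper transversals in $A$. Let the fingers pass over every transversal in $A\cup B$ that they meet.
\item If $k$ is even, push all the lower transversals in $A$. Let the fingers pass under every transversal in $A\cup B$ that they meet.
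\end{itemize}
In both cases, let the fingers pass under the transversals in $R$, which are upper, and over those in $V$, which are lower. Lemma~\ref{lem:push}(b) allows all these choices.

Condition \eqref{eq:C} is preserved. At crossings with $A\cup B$, odd-numbered pieces gain only over-passages and even-numbered pieces gain only under-passages. So the pieces stay high or low, and in particular $a_k$ stays simple. It no longer crosses $\gamma$, so $a_k\gamma$ is simple. Doing this for $k=2r-2,\dots,1$ makes $A$ simple.

\smallskip
\emph{Step 5.} By \eqref{eq:C} and the simplicity of $A$, Lemma~\ref{lem:clear} applies. Its two pushes make every crossing involving $C$ good, without moving $A$ or $B$. The result has property $H_{r-1}$. We have used $3+(2r-2)+2=2r+3$ pushes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take $B\cup C$ to be a short arc, containing no passage, just after an over-passage of the given diagram. The resulting coloured diagram has property $H_r$. By Lemma~\ref{lem:round}, at most
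\[
\sum_{k=1}^r(2k+3)=r(r+4)
\]
pushes give a diagram with property $H_0$, which is a $3$-segment presentation.

Suppose a diagram has at most $N$ crossings, where $N\ge2$. If a push moves $a$ transversals and leaves $b$ in place, then $a+b\le N$, and the number of crossings increases by at most $2ab\le N^2/2$. The new diagram therefore has at most $N+N^2/2\le N^2$ crossings. Starting from $N=c$ gives the first bound. The second follows from $r\le c$.
\end{proof}

\section{Two consequences}\label{sec:cor}

Define the segment number $s(L)$ of a link $L\subset S^3$ as for knots, requiring at least one cut point on each component.

\begin{corollary}
Every link $L$ with $\mu$ components has $s(L)\le3\mu$. If every component is a non-trivial knot, then $s(L)=3\mu$.
\end{corollary}

\begin{proof}
The $3\mu$ arcs of Theorem~\ref{thm:general} form a segment presentation. Conversely, deleting all components but one from a segment presentation leaves a segment presentation of that component. So each knotted component carries at least three segments.
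\end{proof}

Let $T$ be a tournament on $\{1,\dots,n\}$, that is, an orientation of the complete graph. A \emph{$T$-presentation} of a knot is an $n$-segment presentation, with the segments numbered in order along the knot, in which $e_i$ passes over $e_j$ only if $i\to j$ in $T$.

\begin{corollary}
Every knot has a $T$-presentation if and only if $T$ contains a directed cycle.
\end{corollary}

\begin{proof}
Suppose $T$ contains a directed cycle. A shortest one is a triangle, say on $i<j<k$. If $i\to j\to k\to i$, apply Theorem~\ref{thm:general} to the knot. If the triangle has the opposite orientation, apply the theorem to the mirror image and then change all crossings. In either case, let $e_i,e_j,e_k$ be the three arcs, slightly shortened where necessary. Take the remaining segments to be short arcs without crossings near the three cut points.

If $T$ has no directed cycle, it is a linear order. Given a $T$-presentation, lift the segments to horizontal planes in that order, and join consecutive segments vertically over the cut points. After a small perturbation, the height function on the knot has at most $n$ local maxima. So the knot has bridge number at most $n$. Since bridge numbers are unbounded \cite{Sch}, some knot has no $T$-presentation.
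\end{proof}

\end{document}
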